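\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsfonts, amsthm, amssymb, amsmath, stmaryrd}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ainf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\begin{document}

\title{A short proof that $\Ainf$ is infinite dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Lang and Ludwig that $\Ainf$ has infinite Krull dimension, in which a lacunary series and a cancellation rule take the place of Newton polygons and valuations.
\end{abstract}

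\maketitle

\section{Introduction}

Let $p$ be a prime number and $R$ a complete, nondiscrete valuation ring of rank $1$ that is perfect of characteristic $p$. Its ring of Witt vectors $\A \coloneqq \Ainf = W(R)$ underlies the period rings of $p$-adic Hodge theory and the Fargues--Fontaine curve \cite{FF}. The purpose of this note is to give a simpler proof of the main result of \cite{LL}.

\begin{thm}[Lang--Ludwig]\label{main thm}
The Krull dimension of $\A$ is infinite.
\end{thm}

Let $\m$ be the maximal ideal of $R$, choose a nonzero $\varpi \in \m$, and put
\[
\pp \coloneqq \bigcup_{i \geq 0} [\varpi^{1/p^i}]\A, \qquad W(\m) \coloneqq \ker\bigl(\A \to W(R/\m)\bigr),
\]
where $[-]$ is the Teichm\"uller map. Kedlaya \cite[Remark 1.6]{Ked} predicted an infinite chain of primes between these two ideals. Lang and Ludwig found one by adapting Arnold's argument \cite{Arn} for $R\lb X\rb$, using Newton polygons, their Legendre transforms and the Witt addition polynomials. Du \cite{Du}, following the work of Kang and Park \cite{KP} on $R\lb X\rb$, obtained a chain of primes of $\A$ with the cardinality of the continuum. His proof computes the orders of vanishing of certain infinite products in the discrete valuation rings $\mathbf{B}^+_{\mathrm{dR}}$. An earlier version of \cite{Du}, adapted to perfectoid Tate algebras in \cite{Gar}, worked with the growth of Gauss valuations instead.

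Each of these arguments depends on a family of valuations on $\A$, and so on a theorem about the product of two arbitrary elements. The proof below needs no such theorem. We only have to cancel particular series $h_n$, and we choose them so sparse that, modulo each relevant ideal, $h_n$ reduces to a single term $[a]p^N$. Cancelling such a term requires nothing beyond the defining properties of $W(R)$. Even the valuation of $R$ goes unused, and the resulting chain still lies between $\pp$ and $W(\m)$.

The outline is borrowed. Defining ideals by rates of growth and passing to their minimal primes is the method of \cite[Theorem 3 and Lemma 9]{KP}, as presented in \cite{Du}. Rates of growth were used much earlier for entire functions by Henriksen \cite{Hen}; see \cite{Kap} for a version with valuations and ultrafilters. The contribution of this note is the choice of series and ideals that lets this method run without valuations.

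\textbf{Notation.} The letters $d, e, j, k, m$ denote positive integers. We write ``for $k \gg 0$'' to mean for all $k$ beyond some bound, which may depend on everything fixed beforehand.

\section{Review of Witt vectors}

We use the following basic facts \cite[Chapter II, \S\S4--6]{Ser}. The ring $\A$ is $p$-adically complete and separated, $p$ is not a zero divisor in it, and $\A/p\A = R$. The map $[-] \colon R \to \A$ is a multiplicative section of reduction modulo $p$. The ring $W(R/\m)$ is a discrete valuation ring with uniformizer $p$, so $W(\m)$ is prime; it contains $[a]$ for all $a \in \m$.

The cancellation rule we need is a standard property of regular sequences.

\begin{lem}\label{cancel}
Let $x = [a]$ with $0 \neq a \in R$, let $y$ be a power of $p$, and let $f \in \A$. If $(xy)^d f \in (x^{d+e}, y^{d+e})$, then $f \in (x^e, y^e)$.
\end{lem}

\begin{proof}
As $R$ is a domain, $p \mid xg$ implies $p \mid g$ for $g \in \A$. Cancelling $p$ and repeating, we see that $x$ is a nonzerodivisor modulo every power of $p$. Now write $x^dy^df = x^{d+e}b + y^{d+e}c$. Then $y^d$ divides $x^{d+e}b$, so $b = y^db'$ for some $b' \in \A$. Cancelling $y^d$ gives $x^d(f - x^eb') = y^ec$, and so $y^e$ divides $f - x^eb'$.
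\end{proof}

\section{The strategy}

Put $q_k \coloneqq p^{k^2}$ and define
\[
x_k \coloneqq [\varpi^{1/q_k}], \qquad y_k \coloneqq p^{q_k}, \qquad J_k(e) \coloneqq (x_k^e, y_k^e) \subseteq \A.
\]
For each integer $n \geq 0$, let
\[
h_n \coloneqq \sum_{k = 1}^\infty (x_ky_k)^{k^n},
\]
which converges $p$-adically, and let
\[
I_n \coloneqq \bigcap_{m \geq 1} \{f \in \A \colon f \in J_k(mk^n) \text{ for } k \gg 0\}.
\]
Each $I_n$ is an ideal. Since $J_k(e)$ shrinks as $e$ grows, we have $I_0 \supseteq I_1 \supseteq \cdots$.

\begin{prop}\label{strategy prop}
The following statements hold:
\begin{enumerate}
\item\label{bounds} $\pp \subseteq I_n \subseteq W(\m)$ for all $n \geq 0$;
\item\label{member} $h_n \in I_{n-1}$ for all $n \geq 1$;
\item\label{regular} if $n \geq 1$ and $f \in \A$ satisfy $h_nf \in I_n$, then $f \in I_n$.
\end{enumerate}
\end{prop}

These are verified in Section \ref{proof section}. First we deduce Theorem \ref{main thm}, in a more precise form.

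\begin{thm}\label{chain thm}
There are prime ideals $W(\m) = \pp_0 \supsetneq \pp_1 \supsetneq \pp_2 \supsetneq \cdots$ of $\A$, all containing $\pp$.
\end{thm}

\begin{proof}
By \eqref{bounds}, the prime $\pp_0 \coloneqq W(\m)$ contains $I_0$. Suppose that we have a prime $\pp_{n-1} \supseteq I_{n-1}$. It contains $I_n$, so by Zorn's lemma it contains a prime $\pp_n$ that is minimal over $I_n$. We have $\pp \subseteq \pp_n$ by \eqref{bounds} and $h_n \in \pp_{n-1}$ by \eqref{member}, so it is enough to show that $h_n \notin \pp_n$.

Otherwise $h_n$ lies in the only prime ideal of $(\A/I_n)_{\pp_n}$ and is therefore nilpotent in that ring. This means that $h_n^ms \in I_n$ for some $m$ and some $s \notin \pp_n$. Applying \eqref{regular} $m$ times gives $s \in I_n \subseteq \pp_n$, a contradiction.
\end{proof}

\begin{rem}
The argument extends in two directions, neither of which is needed for Theorem \ref{main thm}.
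\begin{enumerate}[a)]
\item Let $A$ be a ring that is $\pi$-adically complete and separated for a nonzerodivisor $\pi$. Suppose that $t \in A$ has a compatible system of $p$-power roots and is neither a unit nor a zero divisor modulo $\pi$. Take $x_k = t^{1/q_k}$ and $y_k = \pi^{q_k}$. Any prime containing $t$ and $\pi$ contains every $J_k(e)$, hence $I_0$, and can serve as $\pp_0$. The same proof then shows that $\dim A = \infty$. This applies to $W(D)$ and $D\lb X\rb$ for every perfect domain $D$ of characteristic $p$ that is not a field.

\item One also recovers Du's theorem for $\A$. For real $\alpha \geq 0$, define $h_\alpha$ and $I_\alpha$ with $\lceil k^\alpha \rceil$ in place of $k^n$. Section \ref{proof section} uses only the estimates $k^{n-1} = o(k^n)$ and $k^n = o(p^k)$, so Proposition \ref{strategy prop} holds with any $\alpha > \beta \geq 0$ in place of $n > n-1$. Families $(\pp_\alpha)_{\alpha > 0}$ of subsets of $\A$ form the compact space $\{0,1\}^{\A \times (0,\infty)}$. Given a finite set $F \subseteq (0, \infty)$, require the $\pp_\alpha$ with $\alpha \in F$ to be prime ideals that decrease with $\alpha$ and satisfy $I_\alpha \subseteq \pp_\alpha \subseteq W(\m)$ and $h_\alpha \notin \pp_\alpha$. This condition is closed, and the proof of Theorem \ref{chain thm} shows that it can be met. By compactness, one family meets it for all $F$. Since $h_\alpha \in \pp_\beta \setminus \pp_\alpha$ for $\beta < \alpha$, this family is a chain of continuum many primes between $\pp$ and $W(\m)$.
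\end{enumerate}
\end{rem}

\section{The proof of Proposition \ref{strategy prop}}\label{proof section}

The gaps between the $q_k$ ensure that, for $e \leq p^k$, all terms of $h_n$ but the $k$-th vanish modulo $J_k(e)$.

\begin{lem}\label{one term}
Suppose that $e \leq p^k$. Then $x_j \in J_k(e)$ for all $j < k$, and for all $n \geq 0$ we have
\[
h_n \equiv (x_ky_k)^{k^n} \pmod{J_k(e)}.
\]
\end{lem}

\begin{proof}
If $j < k$, then $q_k/q_j \geq p^{2k-1} \geq e$, so $x_k^e$ divides $x_j = x_k^{q_k/q_j}$. Hence $x_k^e$ divides each term of $h_n$ before the $k$-th. The sum of the terms after the $k$-th is divisible by $y_{k+1} = y_k^{p^{2k+1}}$, and hence by $y_k^e$.
\end{proof}

For fixed $m$ and $n$ we have $mk^n \leq p^k$ for $k \gg 0$. Thus Lemma \ref{one term} applies, for $k \gg 0$, to each of the ideals that appear below.

\begin{proof}[Proof of Proposition \ref{strategy prop}]
\eqref{bounds} By Lemma \ref{one term}, $I_n$ contains every $x_j$, and these elements generate $\pp$. If $f \in I_n$, then $f \in (x_k, y_k)$ for $k \gg 0$. Since $x_k \in W(\m)$, the image of $f$ in $W(R/\m)$ is divisible by arbitrarily large powers of $p$, so it is zero.

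\eqref{member} Fix $m$. For $k \gg 0$ we have $k^n \geq mk^{n-1}$, so Lemma \ref{one term} gives
\[
h_n \equiv (x_ky_k)^{k^n} \equiv 0 \pmod{J_k(mk^{n-1})}.
\]

\eqref{regular} Fix $m$. For $k \gg 0$ we have $h_nf \in J_k((m+1)k^n)$, which by Lemma \ref{one term} says that
\[
(x_ky_k)^{k^n}f \in J_k(k^n + mk^n).
\]
Lemma \ref{cancel} now gives $f \in J_k(mk^n)$ for $k \gg 0$. As $m$ was arbitrary, $f \in I_n$.
\end{proof}

\end{document}
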